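\documentclass[11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\dst}{\delta_{*}}
\newcommand{\cst}{\chi_{*}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

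\title{The Exact Gap in the Kac--Rice Tail Bracket\\ for the Kostlan--Shub--Smale Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the Kostlan--Shub--Smale field of degree $k\ge3$ on $\Sph^{d-1}$, $d\ge3$, and let $\dst(u)$ be the Kac--Rice upper bound for $\PP\{\sup X>u\}$. We determine the gap between the two. With $\cst(u)$ the expected Euler characteristic of the excursion set, normalized like $\dst$, the gap is equivalent to $\dst-1+e^{-|\cst|}$ as $u\to\infty$, uniformly in $k$ and $d$. At every $u>0$ it lies within absolute constant factors of this expression. For fixed $(k,d)$ it is an explicit multiple of $u^{2d-7}e^{-(1+\rho^2)u^2/2}$ to leading order, where $\rho^2=k/(2(k-1))$. We also give an explicit bracket, valid at every level above the spectral edge, whose width is optimal up to an absolute constant once $\dst$ is small. For the spherical $k$-spin model, the results give the second term of the upper tail of the ground state at every energy above the typical one.
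\end{abstract}

\section{Introduction}

Fix $k\ge3$ and $d\ge3$, and consider the centered Gaussian field $X$ on $\Sph^{d-1}$ with covariance $\langle s,t\rangle^k$. This is the Kostlan--Shub--Smale (KSS) field; after rescaling it is also the Hamiltonian of the spherical $k$-spin model. Put $M=\sup X$. Let $\dst(u)$ be the mean number of critical points of $X$ above $u$, two antipodal points counting as one when $k$ is even. Our subject is the gap
\[
\Delta(u):=\dst(u)-\PP\{M>u\}\ge0 .
\]

Aza\"is, Dalmao and De Castro \cite[Theorem~1.1]{ADD} proved that $\Delta(u)\le\varepsilon(u)\dst(u)$, with $\varepsilon$ as in \eqref{eq:gap} below. With $\rho^2=k/(2(k-1))$ and $c_k\in\{\frac92,43\}$, they showed that for $\rho u\ge d-1$
\begin{equation}\label{eq:old}
\varepsilon(u)\le 4c_k\sqrt\pi\,k^3\,4^k\,\frac{(k-1)^{(d-2)/2}\big(2+\frac56\sqrt{d-1}\big)^{d-1}}{\Gamma(\frac{d-1}2)}\,\frac{(1+\rho u)^{d-1}}{\rho u}\,e^{-\rho^2u^2/2},
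\end{equation}
and that a variant with a larger constant holds for $\rho u\ge\frac32\sqrt{2(d-1)}$. This leaves two questions open. The first is the true size of the gap. The second is the range: the right side of \eqref{eq:old} exceeds one until $u^2$ is of order $d\log d$, whereas for fixed $k$ the maximum is of order $\sqrt d$.

We answer both. Theorem~\ref{thm:sharp} gives an equivalent of $\Delta(u)$ that is uniform in $(k,d)$, and its order of magnitude at every level. Theorem~\ref{thm:explicit} replaces \eqref{eq:old} by an explicit bound of optimal order. Section~\ref{sec:spin} specializes to the $k$-spin scaling.

\subsection{The Kac--Rice integral and the gap}\label{sec:setup}

We write $n=d-1$, $m=d-2$, $p=k-1$, and set $\iota=1$ for $k$ odd, $\iota=\frac12$ for $k$ even. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$. A $\GOE(j)$ matrix is a symmetric $j\times j$ matrix with density proportional to $e^{-\tr G^2/2}$. Its mean characteristic polynomial is the monic Hermite polynomial
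\[
h_j(\nu):=\E\det(\nu-G)=2^{-j}H_j(\nu),\qquad h_{j+1}=\nu h_j-\tfrac j2h_{j-1},\qquad h_j'=jh_{j-1}.
\]
The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

We use the following facts from \cite[Section~1.1, Propositions~3.2, 3.4, 4.10, Lemmas~3.5, 3.7]{ADD}. The matrix $G_t:=(\nabla^2X(t)+kX(t)I)/\sqrt{2kp}$ is $\GOE(n)$, and $X(t)$, $\nabla X(t)\sim N(0,kI)$ and $G_t$ are independent. With $A(\nu)=\E|\det(\nu-G_t)|$,
\[
\dst(u)=\int_u^\infty f_*(x)\dd x,\qquad f_*(x):=\iota\,C_{k,d}\,A(\rho x)\varphi(x),\qquad C_{k,d}:=\frac{2\sqrt\pi\,p^{n/2}}{\Gamma(d/2)} .
\]
Fix $t$, put $G=G_t$, and write $s=r\,t+\sin\theta\,v$ with $r=\cos\theta$ and $v$ a unit vector orthogonal to $t$. Then
\begin{equation}\label{eq:reg}
X=\Lambda+R,\qquad \Lambda(s)=r^kX(t)+r^{k-1}\sin\theta\,\langle v,\nabla X(t)\rangle,\qquad R(s)=\sum_{j=2}^k\binom kj^{1/2}r^{k-j}\sin^j\theta\;Z_j(v).
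\end{equation}
Here the $Z_j$ are independent KSS fields of degree $j$ on $t^\perp$, independent of $\Lambda$, and $Z_2(v)=v^\top Gv$. The field $X^x:=xr^k+R$ is $X$ conditioned on $X(t)=x$, $\nabla X(t)=0$. For $x>0$ it exceeds $x$ exactly where the \emph{helix process} $\zeta:=R/(1-r^k)$ does. As $\theta\to0$, $\zeta$ tends uniformly to $v^\top Gv/\rho$. As $\theta\to\pi$ it has the same limit for $k$ even, and tends to $0$ for $k$ odd. Finally, for $u>0$,
\begin{equation}\label{eq:gap}
\begin{gathered}
\Delta(u)=\int_u^\infty f_*(x)\,\frac{\Xi(x)}{A(\rho x)}\dd x,\qquad \varepsilon(u):=\sup_{x\ge u}\frac{\Xi(x)}{A(\rho x)},\\
\Xi(x):=\E\big[|\det(\rho x-G)|\,\1\{\sup\zeta>x\}\big].
\end{gathered}
\end{equation}

Counting critical points with signs instead gives $\iota$ times the expected Euler characteristic of $\{X\ge u\}$:
\[
\cst(u):=\iota\,C_{k,d}\int_u^\infty h_n(\rho x)\varphi(x)\dd x,\qquad |\cst|\le\dst .
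\]
Both $\dst$ and $\cst$ are finite Hermite sums \cite[Theorem~2.4]{ADD}.

\subsection{The main results}

For a level $x$ with $\nu:=\rho x>\sqrt{2n}$, that is, above the spectral edge, put
\[
\kappa=\kappa(\nu):=\sqrt{\nu^2-2n},\qquad \eta(x):=\frac{h_n(\nu)\,e^{-\nu^2/2}}{\sqrt2\,\Gamma(n/2)\,\kappa^4}.
\]

\begin{theorem}[The exact gap]\label{thm:sharp}
Let $\Delta_0(u):=\dst(u)-1+e^{-|\cst(u)|}$.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{u\to\infty}\ \sup_{k\ge3,\,d\ge3}\Big|\frac{\Delta(u)}{\Delta_0(u)}-1\Big|=0$.
\item[(ii)] There are absolute constants $c,C>0$ such that, for all $k\ge3$, $d\ge3$ and $u>0$,
\[
\dst(u)-C\Delta_0(u)\le\PP\{M>u\}\le\dst(u)-c\,\Delta_0(u).
\]
\item[(iii)] Along any sequence of triples $(k,d,u)$ with $\dst(u)\to0$,
\[
\Delta(u)\sim\tfrac12\dst(u)^2+\big(\dst(u)-\cst(u)\big),\qquad \varepsilon(u)\sim\dst(u)+2\eta(u),\qquad \dst(u)-\cst(u)\asymp\eta(u)\dst(u).
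\]
\end{enumerate}
\end{theorem}

The term $\frac12\dst^2$ counts pairs of distant local maxima. Half of $\dst-\cst$ comes from saddle points, and the other half from local maxima that have a higher one close by.

\begin{corollary}\label{cor:main}
\textup{(a)} For all $k,d\ge3$ and $u>0$, $\PP\{M>u\}\asymp\min\{1,\dst(u)\}$. Along any sequence of triples, $\PP\{M>u\}/\dst(u)\to1$ if and only if $\dst(u)\to0$.

\textup{(b)} For fixed $(k,d)$, as $u\to\infty$,
\[
\varepsilon(u)\sim\frac{\sqrt2\,(\rho u)^{d-5}}{\Gamma(\frac{d-1}2)}\,e^{-\rho^2u^2/2},\qquad
\Delta(u)\sim\frac{2\iota\,(k/2)^{(d-1)/2}\rho^{d-5}}{(1+\rho^2)\,\Gamma(\frac d2)\Gamma(\frac{d-1}2)}\;u^{2d-7}e^{-(1+\rho^2)u^2/2}.
\]
\end{corollary}

We do not compute the constants in Theorem~\ref{thm:sharp}(ii), nor a rate in (i). The next bound is fully explicit. For $0<\theta<\pi/2$ and $r=\cos\theta$, let
\begin{equation}\label{eq:Sg}
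S:=\sum_{i=0}^{p-1}r^{2i},\qquad T:=p\,r^{p-1},\qquad g:=\frac{r^k-r^{2p}}{(1-r^2)(S+T)},\qquad b:=\min\{1,-(k-2)\log r\},
\end{equation}
and $I(u):=\int_0^{\pi/2}b\,S^{-m/2}e^{gu^2}\dd\theta$.

\begin{theorem}[Explicit bracket]\label{thm:explicit}
Let $k,d\ge3$ and $\nu=\rho u>\sqrt{2(d-1)}$. Then $(1-\bar\varepsilon(u))\,\dst(u)\le\PP\{M>u\}\le\dst(u)$, and more precisely
\begin{equation}\label{eq:explicit}
\varepsilon(u)\le\bar\varepsilon(u):=\eta(u)+\frac{p^{n/2}(1+\nu^2)\,h_n(\nu)\,e^{-u^2/2}}{\kappa^3}\Big[\frac{4\,I(u)}{\sqrt\pi\,\Gamma(n/2)}+\frac8{\Gamma(d/2)}\Big].
\end{equation}
If $\nu\ge\sqrt{2d-1}$, then
\begin{equation}\label{eq:closed}
\bar\varepsilon(u)\le\frac{(1+\nu^2)\,h_{d-1}(\nu)}{\Gamma(\frac{d-1}2)\,\kappa^3}\Big[13\,(k-1)^{\frac{d-1}2}e^{-u^2/2}+4\sqrt{k-1}\,e^{-\rho^2u^2/2}\Big].
\end{equation}
The bound \eqref{eq:explicit} is optimal up to an absolute constant: $\bar\varepsilon(u)\le C\Delta(u)/\dst(u)$ whenever $\dst(u)\le c$.
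\end{theorem}

\begin{remark}
On the common range of \eqref{eq:old} and \eqref{eq:closed} one has $\nu^2\le5\kappa^2$ and $h_n(\nu)\le\nu^n$. It follows that \eqref{eq:closed} is smaller by a factor of at least $4^k(2+\frac56\sqrt{d-1})^{d-1}$. At $(k,d)=(3,5)$ and $\rho u=7.5$, the bound \eqref{eq:old} is $0.12$, while \eqref{eq:closed} is below $1.8\cdot10^{-9}$.
\end{remark}

\paragraph{Strategy.} We estimate $\Xi(x)/A(\rho x)$, the probability that a critical point at height $x$ is beaten. The weight $\det(\rho x-G)$ is kept inside the Kac--Rice formula for $\zeta$, which then involves two critical points of $X$ at the same height. The exponent in this formula is $gx^2-\frac m2\log S$. The identity
\[
\frac{\mathrm dg}{\mathrm d\log S}=\rho^2\,\frac{ST}{(S+T)^2}
\]
shows that it is convex in $\log S$, so only the two ends of the range of angles contribute (Section~\ref{sec:two}). Near $t$ we compute the contribution with its constant, and match it from below by a test point. Far from $t$ we couple $X^x$ with $X$ and show that a competitor exists with probability close to $\PP\{M>x\}$. This turns \eqref{eq:gap} into a differential equation for the tail (Section~\ref{sec:sharp}).

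\subsection{Related work}

The identity \eqref{eq:gap}, the helix process and the decomposition \eqref{eq:reg} are taken from \cite{ADD}. In fixed dimension, the upper bound on the second-order exponent goes back to Taylor, Takemura and Adler \cite{TTA} and to Aza\"is and Wschebor \cite[Theorem~8.12]{AW}. For stationary processes on an interval, an exact second term is due to Piterbarg and to Aza\"is, Bardet and Wschebor; see \cite{ABW}.

For fixed $k$ and $d\to\infty$, the first moment was computed by Auffinger, Ben Arous and \v Cern\'y \cite{ABC}, following Fyodorov \cite{Fy}, and the second moment by Subag \cite{Su}. The two-point law in Lemma~\ref{lem:law} is a special case of the one in \cite{Su}, in other coordinates. Our exponent is the overlap-dependent part of Subag's function $\Psi_p$. He located its maximum in \cite[Lemma~7]{Su}, with a numerical step, and the convexity in Lemma~\ref{lem:scalars} sharpens that lemma for nonnegative overlaps. The Gumbel limit of Subag and Zeitouni \cite{SZ} corresponds to the window $\dst\asymp1$ of Theorem~\ref{thm:sharp}, with $k$ fixed. The exponential rate of the upper tail was predicted in \cite{LFL} and proved for one-step replica symmetry breaking models by Huang and Sellke \cite[Section~5]{HS}. These works do not identify the gap in the tail, and their estimates are for a fixed degree.

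\section{GOE determinants above the spectral edge}\label{sec:goe}

From now on $x$ is a level, $\nu=\rho x>\sqrt{2n}$, and $h_j$ stands for $h_j(\nu)$. Put
\[
\xi:=\frac{\nu+\kappa}2,\qquad q:=\frac n{2\xi^2}=1-\frac\kappa\xi,\qquad g_1:=\frac{1-\rho^2}2=\frac{p-1}{4p}\ge\frac18 .
\]

\subsection{Bounds at every level}

\begin{lemma}\label{lem:hermite}
Let $0\le j\le n$.
\begin{enumerate}
\item[(i)] $\displaystyle\xi\le\frac{\nu+\sqrt{\nu^2-2j}}2\le\frac{h_{j+1}}{h_j}\le\xi+\frac{n-j+1}{2\xi(1-q)^2}$, and $0<h_n'/h_n\le\nu-\kappa$.
\item[(ii)] For $G'\sim\GOE(j)$, the projection $J_i$ of $\det(\nu-G')$ on the $i$-th Wiener chaos satisfies
\[
\|J_i\|_2^2=(i+1)\,\frac{j!}{2^i(j-i)!}\,h_{j-i}^2\le(i+1)\,q^i\,h_j^2\qquad(0\le i\le j).
\]
Hence $\|\det(\nu-G')\|_2\le h_j\xi/\kappa$, which for $j=m$ is at most $h_n/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

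Let $0\le g\le g_1$ and $H(y)=h_n(\rho y)e^{gy^2}\varphi(y)$. By (i), $H'(y)\le-\rho\,\kappa(\rho y)H(y)$. Since $\kappa$ increases and $(1+\nu^2)/\kappa^2$ decreases,
\begin{equation}\label{eq:decay}
H(y)\le H(x)e^{-\rho\kappa(y-x)}\quad(y\ge x),\qquad \int_x^\infty\frac{1+\rho^2y^2}{\kappa(\rho y)}\,H(y)\dd y\le\frac{1+\nu^2}{\rho\kappa^2}\,H(x).
\end{equation}

The joint density of the GOE eigenvalues, with its normalizing constant \cite[Section~2.5]{AGZ}, gives for $F\ge0$ and $G'\sim\GOE(m)$
\begin{equation}\label{eq:eig}
\E\sum_{i=1}^nF\big(\lambda_i(G),\{\lambda_j(G)\}_{j\ne i}\big)=\frac1{\sqrt2\,\Gamma(n/2)}\int_\R e^{-\lambda^2/2}\,\E\big[|\det(\lambda-G')|\,F(\lambda,\mathrm{sp}\,G')\big]\dd\lambda .
\end{equation}
Write $D_\nu(G):=\det(\nu-G)\1\{G\prec\nu\}$. If $\lmax(G)>\nu$ then $\sup\zeta>x$. So $\Xi=\Xi^-+\Xi^+$, where
\[
\Xi^-:=\E\big[|\det(\nu-G)|\,\1\{\lmax(G)>\nu\}\big],\qquad \Xi^+:=\E\big[D_\nu(G)\,\1\{\sup\zeta>x\}\big].
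\]

\begin{lemma}[Saddle points]\label{lem:saddle}
$\Xi^-\le h_n\,\eta(x)$.
\end{lemma}

\begin{proof}
Bound the indicator by the number of eigenvalues above $\nu$. By \eqref{eq:eig}, Cauchy--Schwarz and Lemma~\ref{lem:hermite}(ii),
\[
\Xi^-\le\frac{h_n}{\sqrt2\,\Gamma(n/2)\,\kappa^2}\int_\nu^\infty(\lambda-\nu)\,h_n(\lambda)e^{-\lambda^2/2}\dd\lambda .
\]
By Lemma~\ref{lem:hermite}(i), $h_n(\lambda)e^{-\lambda^2/2}\le h_ne^{-\nu^2/2}e^{-\kappa(\lambda-\nu)}$, and the claim follows.
\end{proof}

\subsection{Admissible sequences}

Call a sequence of triples $(k,d,x)$ \emph{admissible} if $x\to\infty$ and, eventually, $x^2\ge0.995\,n(2+\log p)$. The quantity $\rho^2(2+\log p)=\frac{p+1}{2p}(2+\log p)$ increases with $p$ and exceeds $2.0198$ at $p=2$. So along an admissible sequence
\begin{equation}\label{eq:adm}
\nu^2\ge2.009\,n,\qquad \kappa\asymp\nu\asymp x,\qquad q\le1-c,\qquad x^2\ge c\,n\log p .
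\end{equation}
Inequalities along such a sequence are meant from some index on. A limit that holds along every admissible sequence is automatically uniform.

\begin{lemma}\label{lem:adm}
If $u\to\infty$ and $\dst(u)$ stays bounded, then $(k,d,u)$ is admissible.
\end{lemma}

\begin{proof}
For $\nu>\sqrt{2n}$, Lemma~\ref{lem:hermite}(i) and $\int_0^1\log(1+\sqrt z)\dd z=\frac12$ give
\[
A(\nu)\ge h_n(\nu)\ge\prod_{j<n}\sqrt{n/2}\,\big(1+\sqrt{1-j/n}\big)\ge(en/2)^{n/2}.
\]
Also $\Gamma(d/2)\le C(n/2e)^{n/2}$. With $u'=\max\{u,\sqrt{2n}/\rho\}$ we get $\dst(u)\ge c\,(e^2p)^{n/2}(1-\Phi(u'))$. Hence $u'^2\ge(1-o(1))\,n(2+\log p)$, and \eqref{eq:adm} applied to $u'$ forces $u'=u$.
\end{proof}

\begin{lemma}\label{lem:asym}
Along an admissible sequence, let $G'\sim\GOE(m)$ and $Y\sim N(0,I_m)$ be independent, and put $B=\nu-G'$.
\begin{enumerate}
\item[(i)] $h_n\sim\xi h_m$ and $\E\det B^2\sim h_n^2/\kappa^2$. For some absolute $a>2$, $\|\det B\|_a\le Ch_m$.
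\item[(ii)] $\PP\{B\succ c\nu\}\to1$. Both $\tr B^{-1}$ and $Y^\top B^{-1}Y$ equal $\nu-\kappa+o_\PP(\nu)$. For fixed $w\in\R$, $\det(B-w/\kappa)=e^{-w(\nu-\kappa)/\kappa+o_\PP(1)}\det B$.
\item[(iii)] $f_*(y)\le Cx\,\dst(x)e^{-cx(y-x)}$ for $y\ge x-1/x$, and
\begin{equation}\label{eq:ratio}
\dst(x)\asymp\frac{f_*(x)}x\asymp\frac{p^{n/2}h_n\varphi(x)}{x\,\Gamma(d/2)},\qquad \frac{\nu^3\eta(x)}{\sqrt n\,\dst(x)}\asymp p^{-n/2}e^{g_1x^2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $i$, Lemma~\ref{lem:hermite}(i) gives $h_{n-i}/h_{n-i-1}\sim\xi$. Hence $\|J_i\|_2^2/h_m^2-(i+1)q^i\to0$; when $i>m$ this holds because then $q\to0$. Summing over $i$, by dominated convergence, $\E\det B^2\sim h_m^2(1-q)^{-2}\sim h_n^2/\kappa^2$. Choose $a>2$ with $(a-1)q\le1-c$. Hypercontractivity \cite[Chapter~5]{Ja} gives $\|J_i\|_a\le(a-1)^{i/2}\|J_i\|_2$, and these bounds sum to at most $Ch_m$.

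(ii) We have $\|G'\|\le\sqrt{2n}+O_\PP(1)$, see \cite[Lemma~4.9]{ADD}, and $\nu-\sqrt{2n}\ge c\nu$. This gives the first claim, and $\tr B^{-2}=O_\PP(1)$. For the trace, pass to a subsequence. If $n/\nu^2\to0$, both $\tr B^{-1}$ and $\nu-\kappa$ are $o_\PP(\nu)$. Otherwise $n\asymp\nu^2\to\infty$ and the claim is the semicircle law \cite[Theorem~2.1.1]{AGZ}. Given $B$, the variable $Y^\top B^{-1}Y$ has mean $\tr B^{-1}$ and variance $2\tr B^{-2}$. The last claim follows by expanding $\log\det$ to first order.

(iii) By Lemma~\ref{lem:hermite}(ii), $A(\rho y)\asymp h_n(\rho y)$ for $y\ge x-1/x$. The upper bounds follow from \eqref{eq:decay} with $g=0$. The lower bound on $\dst$, and the case $y<x$, follow because $h_n$ increases. The last relation then follows from the definition of $\eta$.
\end{proof}

\section{Two critical points at the same height, and the explicit bracket}\label{sec:two}

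We use the weighted Kac--Rice formula of \cite[Theorem~6.1]{AAL}. It is stated for lower semi-continuous weights. Our fields lie in a finite-dimensional space, so its two sides define Borel measures in the pair (point, field), and it extends to all nonnegative Borel weights.

\subsection{The great circle through two points}

For $0<\theta<\pi/2$, we add to \eqref{eq:Sg} the notation
\[
\alpha=-\log r,\quad \beta=(p-1)\alpha,\quad \mu=\frac ST=\frac{\sinh p\alpha}{p\sinh\alpha},\quad \sigma^2=1-\frac{e^{-\beta}}\mu,\quad N=\frac{1-r^k}{\sin^2\theta},\quad \ell=\log S .
\]
Thus $b=\min\{1,\beta\}$. As $\theta$ decreases from $\pi/2$ to $0$, $\ell$ increases from $0$ to $\ell_1:=\log p$, and $g$ goes from $0$ to $g_1$. We use $\theta$ and $\ell$ interchangeably as coordinates.

\begin{lemma}[Scalars]\label{lem:scalars}
\begin{enumerate}
\item[(i)] $1+\beta^2/6\le\mu\le\cosh\beta$, \ $b/2\le\sigma^2\le b$, \ $N/\sqrt{S^2-T^2}\le2/b$, \ and \ $\ell_1-\ell=\beta-\log\mu\ge(1-e^{-2\beta})/2$.
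\item[(ii)] $\mathrm dg/\mathrm d\ell=\rho^2\mu/(1+\mu)^2$. In particular $g$ is an increasing convex function of $\ell$.
\item[(iii)] $\psi(\ell):=g_1\ell/\ell_1-g\ge10^{-3}\,(\ell/\ell_1)\min\{1,\ell_1-\ell\}$.
\item[(iv)] $b\,|\mathrm d\theta/\mathrm d\ell|\le2e^{-\ell/2}\omega(\ell)$, where $\omega(\ell)^2:=(1+1/\ell)\min\{1,\ell_1-\ell\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\mu=\frac1p\sum_{i<p}\cosh((p-1-2i)\alpha)$. So $\mu$ increases with $\alpha$, and $1+(p^2-1)\alpha^2/6\le\mu\le\cosh\beta$. Therefore $1-e^{-\beta}\le\sigma^2\le\tanh\beta$. Next, $N\le S$ and $S^2/(S^2-T^2)=1+1/(\mu^2-1)\le1+3/\beta^2\le4/b^2$. Finally $S=p\mu e^{-\beta}$, and $\beta-\log\cosh\beta=-\log\frac{1+e^{-2\beta}}2\ge\frac{1-e^{-2\beta}}2$.

(ii) In the variable $\alpha$,
\[
g=\frac{e^{-\alpha}-e^{-p\alpha}}{2(\sinh p\alpha+p\sinh\alpha)}.
\]
Let $U=e^{-\alpha}\sinh p\alpha-pe^{-p\alpha}\sinh\alpha$. Differentiate, and use $e^{-\alpha}\cosh p\alpha-e^{-p\alpha}\cosh\alpha=e^{-\alpha}\sinh p\alpha-e^{-p\alpha}\sinh\alpha$. This gives
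\begin{equation}\label{eq:der}
-\frac{\mathrm dg}{\mathrm d\alpha}=\frac{(p+1)\,U}{2(\sinh p\alpha+p\sinh\alpha)^2},\qquad -\frac{\mathrm d\ell}{\mathrm d\alpha}=\frac U{\sinh\alpha\,\sinh p\alpha}=2\sigma^2\cot^2\theta .
\end{equation}
The quotient is $\rho^2\mu/(1+\mu)^2$. It increases with $\ell$, because $\mu\ge1$ decreases with $\ell$.

(iii) The function $\psi$ is concave and vanishes at $0$ and $\ell_1$. Since $\ell_1\ge\log2$,
\[
\frac{g_1}{\ell_1}=\rho^2\,\frac{\tanh(\ell_1/2)}{2\ell_1}\le\frac{\rho^2}{6\log2}<0.241\rho^2 .
\]
If $\ell_1-\ell\le\frac13$, then (i) gives $e^{-2\beta}\ge\frac13$, so $\mu\le2/\sqrt3$ and $\mathrm dg/\mathrm d\ell>0.248\rho^2$. As $\rho^2\ge\frac12$, we get $\psi\ge0.003(\ell_1-\ell)$ on this range. On the remaining range, concavity gives $\psi\ge0.001\,\ell/\ell_1$.

(iv) By \eqref{eq:der}, $|\mathrm d\theta/\mathrm d\ell|=\tan\theta/(2\sigma^2)\le\tan\theta/b$. Moreover $S\tan^2\theta=(1-r^{2p})/r^2$. From $S\le1/(1-r^2)$ we get $r^{-2}\le1+1/\ell$. By (i), $1-r^{2p}\le1-e^{-4\beta}\le4\min\{1,\ell_1-\ell\}$.
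\end{proof}

Now let $s\ne\pm t$, and let $t(\phi)=\cos\phi\,t+\sin\phi\,v$, so that $s=t(\theta)$. Extend $X$ to a homogeneous polynomial. For $e\perp t,v$,
\[
X(t(\phi)+e)=f_0(\phi)+\sqrt k\,\langle f_1(\phi),e\rangle+\tbinom k2^{1/2}e^\top f_2(\phi)e+O(|e|^3).
\]
By the binomial formula, $f_0,f_1,f_2$ are independent stationary processes with correlation functions $\cos^k$, $\cos^{k-1}$, $\cos^{k-2}$. Their marginals are $N(0,1)$, $N(0,I_m)$ and $\GOE(m)$. At the point $t(\phi)$ the gradient is $(f_0',\sqrt kf_1)$, and
\[
G_{t(\phi)}=\begin{pmatrix}\gamma&z^\top\\ z&G'\end{pmatrix},\qquad \gamma=\frac{f_0''+kf_0}{\sqrt{2kp}},\qquad z=\frac{f_1'}{\sqrt{2p}},\qquad G'=f_2 .
\]
Consequently, conditioning on values and gradients at $t$ or $s$ leaves the three pairs $(\gamma_t,\gamma_s)$, $(z_t,z_s)$, $(G'_t,G'_s)$ independent, and does not change the law of the last one. The Schur complement formula reads
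\begin{equation}\label{eq:schur}
D_\nu(G_t)=D_\nu(G'_t)\,\big(\nu-\gamma_t-z_t^\top(\nu-G'_t)^{-1}z_t\big)_+\le D_\nu(G'_t)\,(\nu-\gamma_t)_+ .
\end{equation}

\begin{lemma}[Two-point law]\label{lem:law}
Let $0<\theta<\pi/2$. The density of $(X(t),X(s),\nabla X(t),\nabla X(s))$ at $(y,y,0,0)$ is
\[
\frac{\varphi(y)^2\,e^{gy^2}}{(2\pi k)^n\,\sin^{m+2}\theta\;S^{m/2}\sqrt{S^2-T^2}} .
\]
Given this value, $z_t$ and $z_s$ are $N(0,\frac12\sigma^2I_m)$. The variables $\rho y-\gamma_t$ and $\rho y-\gamma_s$ are Gaussian, with mean $\rho y\,\sigma^2\mu/(1+\mu)$ and variance at most $b^2$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{Competitors in the hemisphere of $t$}

For a Borel set $\cA\subset(0,\pi/2]$, let
\[
\Xi_\cA:=\E\big[D_\nu(G)\,\#\{\text{local maxima of $\zeta$ with }\theta\in\cA\text{ and }\zeta>x\}\big].
\]

\begin{proposition}\label{prop:two}
Let $\mathcal D(\theta,y)$ be the expectation of $D_\nu(G_t)D_{\rho y}(G_s)$ under the conditioning of Lemma~\ref{lem:law}. Then
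\begin{align}
\Xi_\cA&=\frac{2p^{n/2}}{\Gamma(n/2)}\int_\cA\int_x^\infty\frac{N\,S^{-m/2}}{\sqrt{S^2-T^2}}\,e^{gy^2}\varphi(y)\,\mathcal D(\theta,y)\dd y\dd\theta\label{eq:exact2}\\
&\le\frac{4\,p^{n/2}(1+\nu^2)\,h_n^2\,e^{-x^2/2}}{\sqrt\pi\,\Gamma(n/2)\,\kappa^3}\int_\cA b\,S^{-m/2}e^{gx^2}\dd\theta .\label{eq:bound2}
\end{align}
\end{proposition}

\begin{proof}
Apply the Kac--Rice formula to $\nabla\zeta$ and condition on $\zeta(s)=y$. We have $X^y-y=(1-r^k)(\zeta-y)$. So the density of $(\zeta(s),\nabla\zeta(s))$ at $(y,0)$ is $(1-r^k)^{n+1}$ times that of $(X^y(s),\nabla X^y(s))$. The latter is the density of Lemma~\ref{lem:law} divided by $\varphi(y)(2\pi k)^{-n/2}$. Under this conditioning, $\nabla^2\zeta(s)=\sqrt{2kp}\,(G_s-\rho y)/(1-r^k)$. The volume element is $2\pi^{n/2}\Gamma(n/2)^{-1}\sin^m\theta\dd\theta$. Multiplying these factors gives \eqref{eq:exact2}. The equator has measure zero and does not contribute.

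For $y\ge x$ we have $(\nu-\gamma_t)_+\le|\rho y-\gamma_t|$. Now use \eqref{eq:schur}, the independence of the blocks, Cauchy--Schwarz, and Lemmas~\ref{lem:law}, \ref{lem:scalars}(i) and~\ref{lem:hermite}(ii):
\begin{equation}\label{eq:D}
\mathcal D(\theta,y)\le b^2(1+\rho^2y^2)\,\frac{h_n(\nu)\,h_n(\rho y)}{\kappa(\nu)\,\kappa(\rho y)} .
\end{equation}
Then \eqref{eq:bound2} follows from $N/\sqrt{S^2-T^2}\le2/b$, \eqref{eq:decay} and $\rho^2\ge\frac12$.
\end{proof}

\subsection{The opposite hemisphere and the proof of the explicit bounds}

Let $\PP_{s,y}$ be the law of $X$ given $X(s)=y$ and $\nabla X(s)=0$. Under it $G_s\sim\GOE(n)$. Regression on $f_0(\theta),f_0'(\theta),f_1(\theta)$ gives, for $0<\theta<\pi$,
\begin{equation}\label{eq:onept}
\E_{s,y}\gamma_t=\rho y\,T\sin^2\theta,\qquad \mathrm{Var}_{s,y}\gamma_t\le1,\qquad z_t\sim N\Big(0,\tfrac12\big(1-\tfrac{T^2\sin^2\theta}p\big)I_m\Big).
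\end{equation}
Here $|T|\sin^2\theta\le S\sin^2\theta\le1$. Let $s^*$ be a maximizer of $X$, and let $\mathrm ds$ be the uniform probability on the sphere. Since $s^*$ is a local maximum, the Kac--Rice formula gives, for $F\ge0$,
\begin{equation}\label{eq:palm}
\E\big[F(X,s^*)\1\{M>x\}\big]\le C_{k,d}\int_x^\infty\varphi(y)\int\E_{s,y}\big[D_{\rho y}(G_s)F(X,s)\big]\dd s\dd y .
\end{equation}

\begin{lemma}\label{lem:opp}
For $k$ odd, $\displaystyle\E\big[D_\nu(G)\,\1\{\max_{r\le0}X^x>x\}\big]\le\frac{8\,p^{n/2}(1+\nu^2)\,h_n^2\,e^{-x^2/2}}{\Gamma(d/2)\,\kappa^3}$.
\end{lemma}

\begin{proof}
On $\{r\le0\}$ we have $X^x\le R$. Given $R$, which determines $G$, the variable $\Lambda$ is nonnegative at a maximizer of $R$ with probability at least $\frac12$. So the left side is at most $2\,\E[D_\nu(G_t)\1\{M>x\}]$. By \eqref{eq:schur}, \eqref{eq:onept} and Cauchy--Schwarz, for $y\ge x$,
\[
\E_{s,y}\big[D_{\rho y}(G_s)D_\nu(G_t)\big]\le2(1+\rho^2y^2)\,\frac{h_n(\nu)\,h_n(\rho y)}{\kappa(\nu)\,\kappa(\rho y)} .
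\]
Conclude with \eqref{eq:palm}, \eqref{eq:decay} for $g=0$, and $\rho^2\ge\frac12$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:explicit} and \eqref{eq:closed}]
Suppose that $G\prec\nu$ and $\sup\zeta>x$. The limits of $\zeta$ at $\pm t$ are below $x$, so the supremum is attained at a local maximum $s\ne\pm t$. For $k$ even, $\zeta$ is even and we may take $\theta\le\pi/2$. Hence $\Xi^+$ is at most $\Xi_{(0,\pi/2]}$ plus, for $k$ odd, the quantity in Lemma~\ref{lem:opp}. With Lemma~\ref{lem:saddle} and $A\ge h_n$, this gives $\Xi(x)/A(\rho x)\le\bar\varepsilon(x)$. By \eqref{eq:decay}, $\bar\varepsilon$ decreases. This proves \eqref{eq:explicit}, and the bracket follows from \eqref{eq:gap}.

By Lemma~\ref{lem:scalars}(ii), $gu^2-m\ell/2$ is convex in $\ell$, so it is maximal at $0$ or at $\ell_1$. Thus $I(u)\le\frac\pi2(1+p^{-m/2}e^{g_1u^2})$. Also $\Gamma(n/2)/\Gamma(d/2)\le2/\sqrt\pi$. For $\kappa\ge1$, that is for $\nu^2\ge2d-1$, we have $1/(\sqrt2\kappa^4)\le\sqrt p\,(1+\nu^2)/(12\kappa^3)$. Since $2\sqrt\pi+16/\sqrt\pi<13$ and $2\sqrt\pi+\frac1{12}<4$, we obtain \eqref{eq:closed}.
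\end{proof}

\section{Near and distant competitors, and the proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Until the proof of Theorem~\ref{thm:sharp}, $(k,d,x)$ runs along an admissible sequence, and $\delta=\dst(x)$, $\eta=\eta(x)$. Our goal is the following estimate.

\begin{proposition}\label{prop:key}
$\displaystyle\frac{\Xi(x)}{A(\rho x)}=2\eta+\PP\{M>x\}+o(\eta+\delta)$.
\end{proposition}

\subsection{Saddle points and near competitors}

\begin{lemma}[Lower bound]\label{lem:nearlow}
We have $\Xi^-\sim h_n\eta$, \ $A(\nu)-h_n\sim2h_n\eta$, \ $\eta\to0$, and
\[
\E\big[D_\nu(G)\,\1\{\lmax(G)>\nu-1\}\,\1\{\sup\zeta>x\}\big]\ge(1-o(1))\,h_n\eta .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:eig} put $\lambda=\nu-w/\kappa$ and $B=\nu-G'$, and keep only the configurations with $G'\prec\min\{\lambda,\nu\}$. There $|\det(\nu-G)|=|w|\det B/\kappa$. For fixed $w$, Lemma~\ref{lem:asym}(ii) gives
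\[
e^{-\lambda^2/2}\det(\lambda-G')=e^{-\nu^2/2}\,e^{w+o_\PP(1)}\det B .
\]
By Lemma~\ref{lem:asym}(i), an event of vanishing probability carries a vanishing fraction of $\E\det B^2\sim h_n^2/\kappa^2$. So under the weight $|\det(\nu-G)|$, the variable $w$ has density at least
\begin{equation}\label{eq:wdens}
(1-o(1))\,h_n\eta\,|w|\,e^w .
\end{equation}
For $w<0$ these configurations have $\det(\nu-G)<0$. By Fatou's lemma, $\frac12(A-h_n)\ge(1-o(1))h_n\eta$. On the other hand $\frac12(A-h_n)\le\Xi^-\le h_n\eta$, which gives the first two claims. Moreover $\Xi^-\le Ch_n\PP\{\lmax(G)>\nu\}^{1/2}=o(h_n)$, so $\eta\to0$.

Now fix $w>0$. By isotropy of the $Z_j$, the probability of $\{\sup\zeta>x\}$ given $G$ depends only on the spectrum. So we may take $G=\mathrm{diag}(\lambda,G')$, with $v$ the first basis vector. Extend the $Z_j$ homogeneously. By \eqref{eq:reg}, $\sup\zeta>x$ as soon as some $e\perp t$ satisfies
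\begin{equation}\label{eq:test}
x+\sum_{j\ge2}\tbinom kj^{1/2}Z_j(e)-x(1+|e|^2)^{k/2}>0 .
\end{equation}
Let $Z=Z_3(v)$, and let $\sqrt3\,Y$ be the gradient of $Z_3$ at $v$ along $v^\perp$. Then $Z$ and $Y$ are standard Gaussian, and $Z,Y,G'$ are independent. Take
\[
e=\frac{\epsilon\,(v+\epsilon v')}{\sqrt{k-2}},\qquad \epsilon=\frac{2Z}{\sqrt3\,\kappa},\qquad v'=\tfrac12B^{-1}Y .
\]
Thus $\epsilon=O_\PP(1/\nu)$ and $|v'|=O_\PP(1)$. Divide the left side of \eqref{eq:test} by $\binom k2^{1/2}\epsilon^2/(k-2)$. Uniformly in $k$, the contributions are as follows.
\begin{itemize}
\item The term $j=2$ gives $\lambda+\epsilon^2v'^\top G'v'$.
\item The term $j=3$ gives $\frac\epsilon{\sqrt3}\big(Z+\sqrt3\,\epsilon\langle Y,v'\rangle+O_\PP(\epsilon^2)\big)$. Indeed, given $(G',Z,Y)$, the remainder is centered with variance $3\epsilon^4|v'|^4+\epsilon^6|v'|^6$.
\item The terms $j\ge4$ give $O_\PP(\epsilon^2)$. They are independent of $e$, and $\binom kj\le\binom k2(k-2)^{j-2}$.
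\item The two terms in $x$ give $-\nu(1+\epsilon^2|v'|^2)\big(1+\frac14\epsilon^2+O_\PP(\epsilon^4)\big)$.
\end{itemize}
By Lemma~\ref{lem:asym}(ii), the sum is
\[
-\frac w\kappa+\frac{\epsilon Z}{\sqrt3}-\frac{\epsilon^2}4\big(\nu-Y^\top B^{-1}Y\big)+O_\PP(\nu^{-2})=\frac{Z^2/3-w+o_\PP(1)}\kappa .
\]
As $Z$ is independent of $G'$, requiring $\sup\zeta>x$ multiplies the lower bound \eqref{eq:wdens} by $\PP\{Z^2>3w\}$. Fatou's lemma concludes the proof, because
\[
\int_0^\infty we^w\,\PP\{Z^2>3w\}\dd w=1+\E\big[(Z^2/3-1)e^{Z^2/3}\big]=1+\sqrt3-\sqrt3=1 .\qedhere
\]
\end{proof}

\begin{lemma}[Upper bound]\label{lem:nearup}
For fixed $L$ and $\cA=\{\ell\ge\ell_1-L/\kappa^2\}$, \ $\Xi_\cA\le(1+o(1))\,h_n\eta$.
\end{lemma}

\begin{proof}
In \eqref{eq:exact2} put $\beta=\tau/\kappa^2$ and $y=x+w/(\rho\kappa)$. By Lemma~\ref{lem:scalars}(i), $\tau\le2L$ on $\cA$. As $\beta\to0$, uniformly in $k$,
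\begin{gather*}
T\sim p,\qquad N\sim\frac k2,\qquad \mu^2-1\sim\frac{k\beta^2}{3(k-2)},\qquad \frac{\mathrm d\theta}{\mathrm d\beta}\sim\frac1{\sqrt{2(k-2)\beta}},\\
\sigma^2\sim\ell_1-\ell\sim\beta,\qquad g_1-g\sim\frac{\rho^2\beta}4 .
\end{gather*}
The last relation comes from Lemma~\ref{lem:scalars}(ii). Together with \eqref{eq:decay}, these give
\begin{gather*}
\frac{N\dd\theta\dd y}{\sqrt{S^2-T^2}}\sim\frac{\sqrt3}{2\sqrt p}\,\tau^{-3/2}\dd\tau\dd w,\\
p^{n/2}S^{-m/2}e^{gy^2}\varphi(y)\,h_n(\rho y)\le(1+o(1))\sqrt p\,\varphi(\nu)\,h_n\,e^{-\tau/4-w}.
\end{gather*}
Fix $(\tau,w)$. By Lemmas~\ref{lem:law} and~\ref{lem:asym}(ii), at both points $t$ and $s$,
\[
\rho y-\gamma=\tfrac12\beta\big(\nu+o_\PP(\nu)\big),
\]
and the quadratic form in \eqref{eq:schur} equals $\frac12\beta(\nu-\kappa+o_\PP(\nu))$. Since $\rho y-\nu=w/\kappa$, the two Schur complements in $\mathcal D$, multiplied by $\kappa$, tend in probability to $\tau/2-w$ and $\tau/2$. Their positive parts are dominated by the variables $\kappa|\rho y-\gamma|$, which have bounded moments of all orders. By Lemma~\ref{lem:asym}(i) and Cauchy--Schwarz,
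\[
\limsup\frac{\kappa^4\,\mathcal D(\theta,y)}{h_n(\nu)\,h_n(\rho y)}\le\frac\tau2\Big(\frac\tau2-w\Big)_+ .
\]
By \eqref{eq:D}, the same ratio is at most $C\tau^2(1+w)^2$. Dominated convergence now gives
\[
\Xi_\cA\le(1+o(1))\,\frac{\sqrt3\,\varphi(\nu)\,h_n^2}{\Gamma(n/2)\,\kappa^4}\cdot\frac12\int_0^\infty\tau^{-1/2}e^{-\tau/4}\Big(\frac\tau2-1+e^{-\tau/2}\Big)\dd\tau .
\]
The integral equals $2\sqrt\pi-2\sqrt\pi+2\sqrt{\pi/3}$, so the right side is $(1+o(1))h_n\eta$.
\end{proof}

\subsection{Intermediate angles}

\begin{lemma}\label{lem:mid}
For fixed $L\ge0$, the right side of \eqref{eq:bound2}, divided by $h_n$, is at most
\begin{align*}
&Ce^{-cL}\big(\delta+\sqrt{\delta\eta}\big)&&\text{for }\cA=\{L/n\le\ell\le\ell_1/2\},\\
&\big(Ce^{-cL}+o(1)\big)(\delta+\eta)&&\text{for }\cA=\{\ell_1/2\le\ell\le\ell_1-L/\kappa^2\}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\vartheta=\ell/\ell_1$, so that $gx^2-n\ell/2=\vartheta(g_1x^2-n\ell_1/2)-x^2\psi(\ell)$. By Lemma~\ref{lem:scalars}(iv) and \eqref{eq:ratio}, the quantity to be bounded is at most
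\[
C\int_\cA\omega(\ell)\,(\sqrt n\,\delta)^{1-\vartheta}(\nu^3\eta)^\vartheta\,e^{-x^2\psi(\ell)}\dd\ell .
\]
Let $\vartheta\le\frac12$. Then $\delta^{1-\vartheta}\eta^\vartheta\le\delta+\sqrt{\delta\eta}$ and $\psi\ge c\vartheta$. By \eqref{eq:adm}, $\nu^{3\vartheta}e^{-x^2\psi}\le e^{-cx^2\vartheta}\le e^{-cn\ell}$. The first bound follows, since
\[
\sqrt n\int_{L/n}^\infty(1+\ell^{-1/2})\,e^{-cn\ell}\dd\ell\le Ce^{-cL}.
\]
Let $\vartheta\ge\frac12$ and $w=\min\{1,\ell_1-\ell\}$. The integrand is at most $C\nu^3(\delta+\eta)\sqrt w\,e^{-c\nu^2w}$. Its integral is at most $C(\delta+\eta)(e^{-cL}+\nu^3\ell_1e^{-c\nu^2})$, and $\ell_1\le C\nu^2$.
\end{proof}

\subsection{Distant competitors}

In this subsection we assume in addition that
\begin{equation}\label{eq:case1}
x^2\le8n\log p,
\end{equation}
which forces $n+p\to\infty$. For fixed $L$, consider the band $\cB_L=\{s:\sum_{i<p}r^{2i}\le e^{L/n}\}$. It satisfies
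\begin{equation}\label{eq:band}
\sup_{\cB_L}\big(x^2|r|^k+|T|\big)\to0,\qquad \int\1\{s\notin\cB_L\}\dd s\le Ce^{-L/4}.
\end{equation}
For the first claim, pass to a subsequence. Either $n\to\infty$ and $r^2\le2L/n$ on $\cB_L$, or $n$ is bounded, $p\to\infty$, and $|r|$ stays away from $1$ on $\cB_L$. In both cases the claim follows from \eqref{eq:case1} and $k\ge3$. For the second claim, note that $\sin^n\theta<e^{-L/2}$ outside $\cB_L$, and $\int\sin^{-n/2}\theta\dd s\le C$.

Define the weights
\[
W_t:=D_\nu(G_t)/h_n,\qquad W_t^-:=W_t\,\1\{G_t\prec\nu-1\}.
\]
By \eqref{eq:schur}, \eqref{eq:onept} and Lemma~\ref{lem:asym}(i),
\begin{equation}\label{eq:Wa}
\|W_t\|_{L^a(\PP)}\le C,\qquad \|W_t\|_{L^a(\PP_{s,y})}\le Cy/x\quad(y\ge x-1/x).
\end{equation}

\begin{lemma}[Decoupling]\label{lem:dec}
If $|x'-x|\le1/x$, then $\E[W_t\1\{M>x'\}]=\PP\{M>x'\}+o(\delta)$. The same holds for $W_t^-$.
\end{lemma}

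\begin{proof}
The proof is the same for both weights, so we write $W_t$. Let $V_{t,s}=\det(\nu-G'_t)/h_m$, where $G'_t$ is the block of $G_t$ on $\{s,t\}^\perp$. Put $\bar W=\int W_t\dd t$ and $\bar V_s=\int V_{t,s}\dd t$.

\emph{Step 1.} Work under $\PP$, or under $\PP_{s,y}$ with $x-1/x\le y\le2x$, and let $s\in\cB_L$. By \eqref{eq:onept}, \eqref{eq:band} and Lemma~\ref{lem:asym}(ii), the Schur complement in \eqref{eq:schur} equals
\[
\nu-\tfrac12(\nu-\kappa)+o_\PP(\nu)=\xi+o_\PP(\nu).
\]
The same holds with $\nu-1$ in place of $\nu$, so $G_t\prec\nu-1$ with probability tending to one. Since $h_n\sim\xi h_m$, we get $W_t-V_{t,s}\to0$ in probability. Both terms are bounded in $L^a$, so the convergence holds in $L^2$. Letting $L\to\infty$ in \eqref{eq:band},
\begin{equation}\label{eq:WV}
\int\|W_t-V_{t,s}\|_2\dd t\to0\qquad\text{under $\PP$ and under $\PP_{s,y}$, uniformly in $y$.}
\end{equation}

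\emph{Step 2.} Under $\PP$, the matrices $G'_t$ and $G'_s$ have correlation $r^{k-2}$. By Lemma~\ref{lem:hermite}(ii),
\[
\E V_{t,s}=1,\qquad \E[V_{t,s}V_{s,t}]=\sum_ir^{(k-2)i}\,\|J_i\|_2^2/h_m^2 .
\]
The last sum is bounded, and tends to $1$ on $\cB_L$. With \eqref{eq:WV}, this gives $\E\bar W\to1$ and $\E\bar W^2\to1$. Hence $\|\bar V_s-1\|_{L^2(\PP)}\to0$.

\emph{Step 3.} Each $V_{t,s}$ is a function of Gaussian variables that are uncorrelated with $(X(s),\nabla X(s))$. So $\bar V_s$ has the same law under $\PP_{s,y}$ as under $\PP$. By \eqref{eq:WV} again, $\|\bar W-1\|_{L^2(\PP_{s,y})}\to0$ uniformly for $x-1/x\le y\le2x$. For larger $y$ this norm is at most $Cy/x$.

\emph{Step 4.} By rotation invariance, $\E[W_t\1\{M>x'\}]=\E[\bar W\1\{M>x'\}]$. By \eqref{eq:palm}, Cauchy--Schwarz, and Lemmas~\ref{lem:hermite}(ii) and~\ref{lem:asym}(iii),
\[
\E\big[|\bar W-1|\,\1\{M>x'\}\big]\le C\int_{x'}^\infty f_*(y)\,\|\bar W-1\|_{L^2(\PP_{s,y})}\dd y=o(\delta).\qedhere
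\]
\end{proof}

\begin{lemma}[Coupling]\label{lem:far}
Let $\cF=\cB_L$ for $k$ even, and $\cF=\cB_L\cup\{r\le0\}$ for $k$ odd. Then
\[
\E\big[W_t\,\1\{\max_\cF X^x>x\}\big]\le\PP\{M>x\}+o(\delta),\qquad \E\big[W^-_t\,\1\{\sup\zeta>x\}\big]\ge\PP\{M>x\}-o(\delta).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$. The density of $M$ on $(0,\infty)$ is at most $f_*$, by \eqref{eq:gap}. So Lemma~\ref{lem:asym}(iii) gives
\begin{equation}\label{eq:shift}
\PP\{|M-x|\le\epsilon/x\}\le C\epsilon\delta .
\end{equation}
We have $X-X^x=\Lambda-xr^k$. By Bernoulli's inequality and $k\ge3$,
\[
\varrho:=\mathrm{Var}\,\Lambda(s)=r^{2k}(1+k\tan^2\theta)\le3r^{2k}(1+\tan^2\theta)^{k/3}=3|r|^{4k/3}.
\]

\emph{Upper bound.} We claim that $\PP\{\Lambda(s)-xr^k>-\epsilon/x\}\to1$ uniformly on $\cF$. On $\cB_L$ this follows from \eqref{eq:band}. For $k$ odd and $r<0$, the probability is $\Phi\big((x|r|^k+\epsilon/x)/\sqrt\varrho\big)$, and
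\[
x|r|^k+\epsilon/x\ge(x|r|^k)^{2/3}(\epsilon/x)^{1/3}\ge(\epsilon x)^{1/3}\sqrt{\varrho/3}.
\]
This proves the claim. Apply it, conditionally on $R$, at a maximizer of $X^x$ over $\cF$:
\[
\E\big[W_t\1\{\max_\cF X^x>x\}\big]\le(1+o(1))\,\E\big[W_t\1\{M>x-\epsilon/x\}\big].
\]
Now use Lemma~\ref{lem:dec} and \eqref{eq:shift}, and let $\epsilon\to0$.

\emph{Lower bound.} Let $E_s=\{\Lambda(s)-xr^k>\epsilon/x\}$. If $M>x+\epsilon/x$ and $E_{s^*}$ fails, then $X^x(s^*)>x$. Hence
\[
\E\big[W^-_t\1\{\sup\zeta>x\}\big]\ge\E\big[W^-_t\1\{M>x+\epsilon/x\}\big]-\E\big[W_t\1_{E_{s^*}}\1\{M>x\}\big].
\]
By \eqref{eq:palm}, \eqref{eq:Wa} and H\"older's inequality, the last term is at most
\[
C\int_x^\infty f_*(y)\,\frac yx\int\PP_{s,y}(E_s)^{\frac12-\frac1a}\dd s\dd y .
\]
Under $\PP_{s,y}$, $\Lambda(s)$ has mean $\varrho y$ and variance at most $\varrho$. By \eqref{eq:band}, $\PP_{s,y}(E_s)\to0$ uniformly for $s\in\cB_L$ and $y\le2x$. Letting $L\to\infty$ and using Lemma~\ref{lem:asym}(iii), the integral is $o(\delta)$. Conclude as before.
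\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:nearlow}, $A\sim h_n$ and $\Xi^-\sim h_n\eta$. It remains to show that
\[
\Xi^+/h_n=\eta+\PP\{M>x\}+o(\eta+\delta).
\]
After passing to a subsequence, \eqref{eq:case1} holds always or never.

Suppose it holds. For the lower bound, split according to whether $\lmax(G)>\nu-1$, and add the lower bounds of Lemmas~\ref{lem:nearlow} and~\ref{lem:far}. For the upper bound, take a maximizer $s$ of $\zeta$ as in the proof of \eqref{eq:explicit}. Either $s\in\cF$, and then $\max_\cF X^x>x$, or $s$ is a local maximum with $\theta<\pi/2$ and $\ell>L/n$. Lemmas~\ref{lem:far}, \ref{lem:mid} and~\ref{lem:nearup} give
\[
\Xi^+/h_n\le\PP\{M>x\}+\eta+\big(Ce^{-cL}+o(1)\big)(\delta+\eta),
\]
and we let $L\to\infty$.

Suppose now that $x^2>8n\log p$. Since $g_1\ge\frac18$, \eqref{eq:ratio} gives $\delta/\eta\le C\nu^3e^{-x^2/16}\to0$. So $\PP\{M>x\}=o(\eta)$, and the lower bound is Lemma~\ref{lem:nearlow}. For the upper bound, the opposite hemisphere contributes $O(\delta)$ by Lemma~\ref{lem:opp}. The range $\ell\le\ell_1/2$ contributes $O(\delta+\sqrt{\delta\eta})=o(\eta)$ by Lemma~\ref{lem:mid} with $L=0$. The range $\ell\ge\ell_1/2$ is treated as in the first case.
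\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Both $\Delta$ and $\Delta_0$ lie in $[\dst-1,\dst]$, so their ratio tends to $1$ when $\dst\to\infty$. It therefore suffices to treat sequences with $u\to\infty$ and $\dst(u)$ bounded. By Lemma~\ref{lem:adm}, every sequence of levels $x\ge u$ is then admissible. So Proposition~\ref{prop:key} and Lemma~\ref{lem:nearlow} hold uniformly in $x\ge u$. In particular
\begin{equation}\label{eq:sad}
\dst(u)-\cst(u)\sim\int_u^\infty2\eta(x)f_*(x)\dd x=o(\dst(u)).
\end{equation}
Write $\PP\{M>x\}=F(\dst(x))$. By \eqref{eq:gap} and Proposition~\ref{prop:key},
\[
F(z)=\int_0^z\big(1-F(z')+o(1)\big)\dd z'\qquad\text{on }[0,\dst(u)].
\]
Gronwall's lemma gives $F(z)=1-e^{-z}+o(z)$, uniformly. Insert this in Proposition~\ref{prop:key} and integrate against $f_*$:
\[
\Delta=(1+o(1))(\dst-\cst)+\big(\dst-1+e^{-\dst}\big)+o(\dst^2).
\]
The middle term is at least a fixed multiple of $\dst^2$. It is equivalent to $\cst-1+e^{-\cst}$, because $\cst\sim\dst$. Hence $\Delta\sim\Delta_0$.

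(ii) We have $\dst(u)\ge1-\Phi(u)$. So by (i) there is an absolute $c_0>0$ such that $\frac12\le\Delta/\Delta_0\le2$ whenever $\dst(u)\le c_0$. Let $\dst(u)>c_0$. From $\dst-1+e^{-\dst}\le\Delta_0\le\dst$ we get $\Delta_0\asymp\dst$. By \eqref{eq:gap}, $\Delta$ is nonincreasing. Comparing with the level at which $\dst=c_0$ gives $\Delta(u)\ge c$. Together with $\dst-1\le\Delta\le\dst$, this gives $\Delta\asymp\dst$.

(iii) Here $u\to\infty$, and the first claim follows from (i) and \eqref{eq:sad}. By Proposition~\ref{prop:key}, $\Xi(x)/A(\rho x)\sim2\eta(x)+\dst(x)$ uniformly in $x\ge u$. The right side decreases in $x$, which gives the second claim. For the third, use \eqref{eq:sad} and \eqref{eq:ratio}: the function $\eta$ decreases, and $\eta f_*\ge c\,\eta(u)f_*(u)$ on $[u,u+1/u]$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:explicit}]
Consider a sequence with $\dst(u)\to0$. It is admissible. Lemma~\ref{lem:mid} with $L=0$ and \eqref{eq:ratio} give $\bar\varepsilon\le C(\dst+\eta)$. Theorem~\ref{thm:sharp}(iii) gives $\Delta\ge c\,\dst(\dst+\eta)$. The constants are absolute, so the optimality claim follows by contradiction.
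\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) By Theorem~\ref{thm:sharp}(iii), $\Delta/\dst\to0$ when $\dst\to0$. So $\PP\{M>u\}\ge\dst(u)/2$ when $\dst(u)\le c$, and at lower levels the tail is at least $c/2$. Conversely, Theorem~\ref{thm:sharp}(ii) gives $\Delta\ge c\,\dst\min\{1,\dst\}$.

(b) For fixed $(k,d)$,
\[
\eta(x)\sim\frac{\nu^{d-5}e^{-\nu^2/2}}{\sqrt2\,\Gamma(n/2)},\qquad f_*(x)\sim\frac{\iota\sqrt2\,(k/2)^{n/2}}{\Gamma(d/2)}\,x^ne^{-x^2/2},
\]
and $\dst=o(\eta)$ since $\rho<1$. Apply Theorem~\ref{thm:sharp}(iii) and \eqref{eq:sad}.
\end{proof}

\section{The upper tail of the spherical $k$-spin ground state}\label{sec:spin}

Fix $k$ and let $d\to\infty$. The ground state energy per spin is $M/\sqrt d$. It converges to a constant $E_0$, and $\dst(E\sqrt d)\to0$ exponentially for every $E>E_0$ \cite[Theorems~2.8 and~2.12]{ABC}. At such levels \eqref{eq:old} gives no information. Let
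\[
E_*:=\sqrt{\frac{2(k-1)\log(k-1)}{k-2}} .
\]
This is the threshold $u_{th}$ of \cite[Lemma~7]{Su}, and it exceeds $E_0$.

\begin{corollary}
Let $u=E\sqrt d$. As $d\to\infty$,
\[
\PP\{M>u\}=
\begin{cases}
\dst(u)-\big(\frac12+o(1)\big)\,\dst(u)^2&\text{if }E_0<E\le E_*,\\[3pt]
\dst(u)-(1+o(1))\big(\dst(u)-\cst(u)\big)&\text{if }E>E_* .
\end{cases}
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:sharp}(iii) and \eqref{eq:ratio}, the ratio $\dst^2/(\dst-\cst)$ is of order $d\,e^{g_1(E_*^2-E^2)d}$, with constants depending on $k$ and $E$. It tends to infinity for $E\le E_*$ and to zero for $E>E_*$.
\end{proof}

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:hermite}]
(i) The ratios $\xi_j=h_{j+1}/h_j$ satisfy $\xi_0=\nu$ and $\xi_j=\nu-j/(2\xi_{j-1})$. The numbers $\bar\xi_j=\frac12(\nu+\sqrt{\nu^2-2j})$ decrease in $j$ and solve $\bar\xi_j=\nu-j/(2\bar\xi_j)$. By induction, $\xi_j\ge\bar\xi_j\ge\bar\xi_n=\xi$. Next, $\xi_0-\xi=n/(2\xi)$ and
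\[
\xi_j-\xi=\frac{n-j}{2\xi}+\frac{j\,(\xi_{j-1}-\xi)}{2\xi\,\xi_{j-1}}\le\frac{n-j}{2\xi}+q\,(\xi_{j-1}-\xi).
\]
Iterating gives $\xi_j-\xi\le\sum_{l\ge0}q^l(n-j+l)/(2\xi)$, hence the upper bound. Finally $h_n'/h_n=n/\xi_{n-1}\le n/\xi=\nu-\kappa$.

(ii) Let $K$ be a deterministic symmetric matrix, and $e_i(K)$ the sum of its principal $i\times i$ minors. Diagonalizing $K$ gives
\[
\E\det(\nu-K-G')=\sum_i(-1)^ie_i(K)\,h_{j-i}.
\]
Hence $J_i$ is $(-1)^ih_{j-i}$ times the Wick ordering of $e_i(G')$ \cite[Chapter~3]{Ja}. Distinct Wick monomials are orthogonal, and distinct minors share no monomial. Consider a permutation of $i$ letters with $c_1$ fixed points, $c_2$ transpositions and $c_3$ longer cycles. Its Wick monomial has squared norm $2^{c_1+c_2-i}$. It occurs in the minor $2^{c_3}$ times, always with the same sign. So each of the $\binom ji$ minors has squared norm
\[
2^{-i}\sum_{\text{permutations}}2^{c_1+c_2+c_3}=2^{-i}(i+1)! .
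\]
This is the stated identity. The inequality follows from $h_{j-i}\le h_j\xi^{-i}$, and $\sum_i(i+1)q^i=\xi^2/\kappa^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
Let $K(\theta)=\cos^k\theta$. The two vectors
\[
2^{-1/2}\big(f_0(\theta)\pm f_0(0),\ f_0'(\theta)\mp f_0'(0)\big)
\]
are independent, with covariance matrices
\[
\Sigma_\pm=\begin{pmatrix}1\pm K&\pm K'\\ \pm K'&k\pm K''\end{pmatrix}.
\]
From $K'=-kr^{k-1}\sin\theta$ and $K''=k(T\sin^2\theta-r^k)$ we find
\[
\det\Sigma_\pm=k\sin^2\theta\,(S\pm T),\qquad (\Sigma_+^{-1})_{11}=\frac{N+T}{S+T}=1-g .
\]
The conditioning sets the two vectors equal to $(\sqrt2\,y,0)$ and $(0,0)$. So $f_0$ contributes the density
\[
\frac{e^{-(1-g)y^2}}{(2\pi)^2\,k\sin^2\theta\,\sqrt{S^2-T^2}} .
\]
The process $\sqrt kf_1$ contributes $(2\pi k)^{-m}(S\sin^2\theta)^{-m/2}$. The product is the stated density.

Given $f_1(0)=f_1(\theta)=0$, each coordinate of $f_1'(0)$ has variance $p-T^2\sin^2\theta/(1-r^{2p})=p\sigma^2$. This gives the law of $z_t$.

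The variable $\gamma_t$ is uncorrelated with $f_0(0)$ and $f_0'(0)$, and its covariance with $f_0(\theta)$ is $Q(\theta)=\rho T\sin^2\theta$. Its conditional mean is therefore
\[
y\,\frac{Q\,(k+K'')-Q'K'}{\det\Sigma_+}=\rho y\,\frac{T(1+r^{k-2})}{S+T}=\rho y\Big(1-\frac{\sigma^2\mu}{1+\mu}\Big).
\]
For the variance, write $f_0(\theta)=\sum_{j=0}^k\sqrt{\pi_j}\,Y_j$ with $\pi_j=\binom kjr^{2(k-j)}\sin^{2j}\theta$. The $Y_j$ are independent standard Gaussians, with $Y_0=f_0(0)$, $Y_1=f_0'(0)/\sqrt k$ and $Y_2=\gamma_t$. The conditioning fixes $Y_0$, $Y_1$, $\sum_{j\ge2}\sqrt{\pi_j}\,Y_j$ and $\sum_{j\ge2}j\sqrt{\pi_j}\,Y_j$. The conditional variance of $Y_2$ is a ratio of Gram determinants:
\[
\frac{\sum_{3\le i<j}(j-i)^2\pi_i\pi_j}{\sum_{2\le i<j}(j-i)^2\pi_i\pi_j}\le\min\Big\{1,\ \frac{(k-2)(k-3)}{12}\tan^4\theta\Big\}.
\]
The inequality follows by comparing the term $(i,j)$ with the term $(i-1,j-1)$, using $\pi_i/\pi_{i-1}=\frac{k-i+1}i\tan^2\theta$. For $k=3$ the variance is zero. For $k\ge4$ and $\beta\le1$ we have $2\alpha\le1$, so $\tan^2\theta=e^{2\alpha}-1\le2(e-1)\alpha$. The variance is then at most $(e-1)^2\beta^2/3\le\beta^2$. The statements at $s$ follow by symmetry.
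\end{proof}

\end{document}
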